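# Locking threshold and stability of magnon coherent states in a nonuniform magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that an rf field can lock a perpendicularly magnetized film into large-angle precession with a nearly uniform phase, even in a nonuniform dc field. The existing theory of this state assumes small angles and omits the pump and the damping. We treat the driven, damped Landau-Lifshitz-Gilbert equation with a circularly polarized pump, without expanding in the angle, the damping or the field gradient. We prove that a unique coherent state exists above an explicit pumping threshold, for any film size, shape and field profile. The threshold depends on the profile only through its minimum, and it is sharp for large samples. We bound the amplitude and the phase at every point. Under a mild condition on the frequency, we prove exponential stability at a rate independent of the sample size. Existence, uniqueness and stability are also proved with the nonlocal dipolar field, taken in the secular approximation.

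## I. INTRODUCTION

When magnons repel each other, the precession frequency grows with their density. The density can then adjust to compensate a nonuniform magnetic field, so that an extended region precesses as a whole. This state was discovered in superfluid ³He-B [1], where it can be sustained by a continuous rf field [2]. It was later reported in out-of-plane magnetized yttrium iron garnet (YIG) films [3] and observed there optically [4]. These experiments raise the question of how much of the phenomenon follows from the classical Landau-Lifshitz-Gilbert equation (LLGE).

Belanovsky, Bunkov and Vetoshko [5] simulated a YIG film in a linear field ramp. They found a state whose phase is almost uniform and whose amplitude hardly depends on the pump. The phase uniformity deteriorated at larger damping. To explain the profile, they assumed a uniform phase and reduced the undriven, undamped, small-angle equation to the second Painlevé equation. That reduction cannot determine when the driven state exists or whether it is stable.

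Exact results for the driven LLGE are available in a uniform field. There the spatially uniform locked solutions, called P-modes, and their spin-wave instabilities are known [6,7]. Large-angle resonance has been observed in nanodisks [8], but so has a self-modulation instability [9], so stability cannot be taken for granted. For nonuniform states, the Painlevé boundary layer has been justified for the conservative Gross-Pitaevskii ground state [10]. Time-periodic magnetization patterns have been constructed perturbatively for small soft particles [11] and for Néel walls in a weak periodic field [12]. To our knowledge, no earlier result covers large-angle, damped, driven precession in an extended inhomogeneous film.

In this article we give such a result. Our uniqueness argument adapts a positivity method from the theory of harmonic maps and Ginzburg-Landau minimizers [13,14]. The present problem has no variational principle, because damping produces a nonconservative torque in the rotating frame. The main new step is a spectral gap estimate that holds in the presence of this torque and yields the threshold.

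## II. MODEL DETAILS AND RESULTS

The film occupies a smooth, bounded, connected planar region $\Omega$ with free (Neumann) boundary conditions, or a periodic rectangular cell. A rectangle with free edges reduces to the periodic case by reflection. The magnetization is uniform across the thickness. We measure fields in units of $\mu_0M_S$, time in units of $(\gamma\mu_0M_S)^{-1}$, and lengths in units of $\ell=(2A/\mu_0M_S^2)^{1/2}$. Here $\gamma$ is the angular gyromagnetic ratio.

With the local demagnetizing field used in the analytical part of Ref. [5], the LLGE is

$$\partial_t\mathbf m=-\mathbf m\times\big[\Delta\mathbf m+(h(\mathbf x)-m_z)\mathbf e_z+b(\cos\omega t,\sin\omega t,0)\big]+\alpha\,\mathbf m\times\partial_t\mathbf m, \tag{1}$$

where $b,\omega,\alpha>0$. We put

$$a(\mathbf x)=h(\mathbf x)-\omega,\qquad a_0=\inf a,\qquad \Gamma=\alpha\omega .$$

The profile $a$ may be any bounded function with $a_0>0$. This allows precession angles up to $90^\circ$.

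Let $\mathbf n$ be the magnetization in the frame rotating with the pump. Equation (1) is equivalent to

$$\alpha\,\partial_t\mathbf n+\mathbf n\times\partial_t\mathbf n=\Delta\mathbf n-V\mathbf n+(a-n_z)\mathbf e_z+b\,\mathbf e_x-\Gamma\,\mathbf e_z\times\mathbf n, \tag{2}$$

where $V=-|\nabla\mathbf n|^2+n_z(a-n_z)+bn_x$ enforces $|\mathbf n|=1$.

A *locked state* is a stationary solution of Eq. (2) in the Sobolev space $W^{2,4}\subset C^1$. Write $\Psi=n_x+in_y=re^{i\varphi}$ with $r=\sin\theta$, so that $\varphi$ is the phase relative to the pump. A locked state satisfies

$$(\mathcal L+i\Gamma)\Psi=b,\qquad (\mathcal L+1)n_z=a,\qquad \mathcal L=-\Delta+V. \tag{3}$$

We call it *coherent* if the lowest eigenvalue $\lambda$ of $\mathcal L$ is positive. As shown in Sec. III A, this includes every locked state with $n_x>0$, that is, with its phase everywhere within $90^\circ$ of the pump.

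For constant $a$, Eq. (3) has the P-mode solution [6] $\mathbf N(a)$ given by

$$N_x+iN_y=\frac{b}{\nu+i\Gamma},\qquad N_z=\frac{a}{1+\nu},\qquad \frac{b^2}{\nu^2+\Gamma^2}+\frac{a^2}{(1+\nu)^2}=1. \tag{4}$$

The last equation has a positive root $\nu(a)$ exactly when $b^2>\Gamma^2(1-a^2)$. This root is unique and increases with $a$. We set $\nu_0=\nu(a_0)$. We also define $\Theta\in(0,\pi/2)$ and $\tau$ by

$$(a_0-\cos\Theta)\tan\Theta=b,\qquad \tau=\tan(\Theta/2). \tag{5}$$

The left side of the first equation increases wherever it is positive, so $\Theta$ is unique.

**Result 1 (existence, uniqueness and coherence).** *Suppose that*

$$b^2>\Gamma^2(1-a_0^2). \tag{6}$$

*Then there is exactly one coherent state. It has $\lambda\ge\nu_0$, and $\theta\le\Theta$ everywhere. If also $b>\Gamma\sin\Theta$, then at every point*

$$0<-\varphi\le\beta,\qquad \beta=\arcsin\frac{\Gamma\sin\Theta}{b}. \tag{7}$$

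By Eq. (5), the extra condition is Eq. (6) with $a_0$ replaced by $a_0/(1+\Gamma)$, a negligible change in YIG. For $a_0<1$, Eq. (6) in dimensional form says that the rotating field must exceed

$$\alpha\,\frac{\omega_{\rm rf}}{\gamma}\sqrt{1-\Big(\frac{B_{\min}-\omega_{\rm rf}/\gamma}{\mu_0M_S}\Big)^2}.$$

Neither the size of the film nor the field gradient appears.

**Result 2 (stability).** *Suppose that Eq. (6) holds and $\omega\tau^2\le1$. Then every eigenvalue $\sigma$ of the linearization about the coherent state satisfies*

$$-\operatorname{Re}\sigma\ \ge\ \sigma_0=\min\Big\{\frac{\nu_0}{\alpha},\ \frac{\alpha\,[\nu_0+\omega(1-\omega\tau^2)]}{1+\alpha^2}\Big\}>0. \tag{8}$$

*Sufficiently small perturbations decay under the full equation (2) at any rate below $\sigma_0$.*

The frequency condition holds at all angles if $\omega\le1$. At $\Theta=20^\circ$ it holds up to $\omega\approx32$.

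**Result 3 (profile).** *Suppose that Eq. (6) holds and $a$ is Lipschitz. Let $\mathbf w=\mathbf n-\mathbf N(a(\mathbf x))$ and $\nu=\nu(a(\mathbf x))$. Then*

$$\int_\Omega\big(|\nabla\mathbf n|^2+\nu|\mathbf w|^2+2w_z^2\big)\le\int_\Omega\frac{|\nabla a|^2}{4\nu}. \tag{9}$$

In particular, the root-mean-square value of $w_z$ is at most $\max|\nabla a|/\sqrt{8\nu_0}$. Where $a<1$, Eq. (4) gives $0\le a-N_z\le b/\sqrt{1-a^2}$. Together these estimates give the pump-independent law $\cos\theta\approx h-\omega$ with explicit errors.

**Result 4 (sharpness).** *Suppose that $b^2<\Gamma^2(1-a_1^2)$ for some $a_1$. There are $R,\delta>0$, depending only on $b$, $\Gamma$ and $a_1$, with the following property. If the film contains a disk of radius $R$ on which $|a-a_1|\le\delta$, it has no coherent state.*

Take any continuous profile for which inequality (6) is strictly reversed, and enlarge the film and the profile together. Beyond some size there is no coherent state. Thus Eq. (6) gives the exact large-sample threshold for every such profile.

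We next include the nonlocal dipolar field of a film of thickness $d$. The $zz$ component of the demagnetizing operator is the convolution $K$ over the film with the kernel

$$\frac{1}{2\pi d}\Big(\frac1{|\mathbf x|}-\frac1{\sqrt{|\mathbf x|^2+d^2}}\Big),$$

whose Fourier transform is $(1-e^{-kd})/kd$. The in-plane block has trace $1-K$. In the rotating frame it equals $(1-K)/2$ plus terms oscillating at $2\omega$. The secular approximation drops those terms. In Eq. (2) it amounts to the replacement

$$-n_z\mathbf e_z\ \to\ -(Kn_z)\mathbf e_z-\tfrac12(1-K)\mathbf n_\perp , \tag{10}$$

with the corresponding change in $V$. The operator defining $\lambda$ becomes $\mathcal L=-\Delta+V+\frac12(1-K)$. Let $\kappa$ be the lowest eigenvalue of $-\Delta+K$, and put

$$\chi=\big[(1+\sqrt\kappa)\cos\Theta-1\big]_+^2-\frac{[1-a_0]_+}{\cos\Theta},\qquad [y]_+=\max(y,0).$$

**Result 5 (dipolar field).** *Suppose that $b>\Gamma\sin\Theta$, $\tan^2\Theta<1/2$ and $\chi\ge\omega\tau^2$. Then the model (10) has exactly one coherent state with $\theta\le\Theta$. It obeys Eq. (7). It is stable as in Result 2, with $\nu_0$ replaced by $\cos^2\Theta\,(b^2/\sin^2\Theta-\Gamma^2)^{1/2}$ and $\tau^2$ by $\tau^2/\chi$.*

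To illustrate these results, we evaluate the formulas for the parameters of Ref. [5], taking the ramp to run from 240 to 260 mT over 100 μm. Then $\ell=17.9$ nm, $\omega=0.515$, $a_0=0.9394$, $\alpha=10^{-5}$ and $G=|\nabla a|=2.2\times10^{-5}$. The pump used there is linearly polarized, so for this comparison we keep only its co-rotating half, $b=b_{\rm rf}/2\mu_0M_S$. That half is a quarter period out of phase with $\omega t$, which accounts for the $90^\circ$ offset in Ref. [5].

| $b_{\rm rf}$ | amplitude bound $\Theta$ | phase bound $\beta$ |
|---|---|---|
| 25 μT | 20.1° | 1.3° |
| 100 μT | 20.2° | 0.34° |
| 200 μT | 20.3° | 0.17° |

The threshold is $b_{\rm rf}=0.58$ μT. At 100 μT, Eq. (6) holds up to $\alpha=1.7\times10^{-3}$. The relaxation time is below 7 μs. For a strip with free ends, Eq. (9) determines $n_z$ with a root-mean-square error below $6\times10^{-4}$.

For a periodic cell, the inequality $(1-e^{-y})/y\ge1-y/2$ gives $\kappa\ge1-d^2/16$. A thickness of 50 nm then gives $\chi>0.29$, while $\omega\tau^2<0.02$, so Result 5 applies. The weak-pump run of Ref. [5], with 0.25 μT and $\alpha=10^{-6}$, is also above threshold. Our model therefore has a stable coherent state there, although that run ended in a different state.

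The relation to the Painlevé equation can be seen from a formal small-angle expansion, which is not used in the proofs. With $a=1+Gx$, $V\approx Gx+|\Psi|^2/2$, $\xi=G^{1/3}x$ and $\Psi=\sqrt2\,G^{1/3}U$, Eq. (3) becomes

$$U''=(\xi+i\Gamma G^{-2/3})U+|U|^2U-\frac{b}{\sqrt2\,G}.$$

For $\Gamma=0$ and real $U$, this is the Painlevé equation with a constant term, also known from driven liquid crystals [15]. Reference [5] omits this term, whose magnitude is between 2.5 and 20 for the pumps in the table. It replaces the Airy tail by the algebraic tail $|\Psi|\approx b/(a-1)$, in agreement with Eq. (4).

## III. ANALYTICS

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm. We use standard elliptic regularity and maximum principles [16]. In particular, $\lambda$ has a strictly positive eigenfunction $\eta$. If $\lambda>0$, then $\mathcal L^{-1}$ and $(\mathcal L+1)^{-1}$ map nonzero nonnegative functions to strictly positive ones. By Eq. (3), every coherent state therefore has $n_z>0$.

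### A. The spectral gap

Define the average $\langle f\rangle=\int\eta f/\int\eta$. Multiplying Eq. (3) by $\eta$ and integrating gives

$$\langle\Psi\rangle=\frac{b}{\lambda+i\Gamma},\qquad (1+\lambda)\langle n_z\rangle=\langle a\rangle. \tag{11}$$

Hence $\langle n_x\rangle=b\lambda/(\lambda^2+\Gamma^2)$, so $n_x>0$ implies $\lambda>0$.

An average of unit vectors has length at most one. For a coherent state this gives

$$\frac{b^2}{\lambda^2+\Gamma^2}+\frac{a_0^2}{(1+\lambda)^2}\le|\langle\mathbf n\rangle|^2\le1.$$

The left side decreases for $\lambda>0$. Under condition (6), comparison with Eq. (4) yields

$$\lambda>0\quad\Longrightarrow\quad\lambda\ge\nu_0. \tag{12}$$

Thus $\lambda$ cannot approach zero when the field profile is deformed at fixed $a_0$.

### B. Uniqueness and the profile

Let $\mathbf n$ and $\tilde{\mathbf n}$ be coherent states, and put $\mathbf w=\mathbf n-\tilde{\mathbf n}$. Subtracting their equations gives

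$$-\Delta\mathbf w+V\mathbf n-\tilde V\tilde{\mathbf n}+w_z\mathbf e_z+\Gamma\,\mathbf e_z\times\mathbf w=0.$$

Multiply by $\mathbf w$ and integrate. The damping term vanishes, and $\mathbf w\cdot\mathbf n=-\mathbf w\cdot\tilde{\mathbf n}=|\mathbf w|^2/2$. Therefore

$$\tfrac12(\mathbf w,\mathcal L\mathbf w)+\tfrac12(\mathbf w,\tilde{\mathcal L}\mathbf w)+\|w_z\|^2=0. \tag{13}$$

Both operators are positive, so $\mathbf w=0$.

For Result 3, repeat the calculation with $\tilde{\mathbf n}=\mathbf N(a(\mathbf x))$. This field satisfies

$$\nu\mathbf N+(N_z-a)\mathbf e_z+\Gamma\,\mathbf e_z\times\mathbf N=b\,\mathbf e_x. \tag{14}$$

The gradient term is now $\nabla\mathbf n\cdot\nabla\mathbf w=\frac12(|\nabla\mathbf w|^2+|\nabla\mathbf n|^2-|\nabla\mathbf N|^2)$, and we obtain

$$(\mathbf w,\mathcal L\mathbf w)+\int\big(|\nabla\mathbf n|^2+\nu|\mathbf w|^2+2w_z^2\big)=\int|\nabla\mathbf N|^2.$$

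Differentiate Eq. (14) with respect to $a$ and multiply by $\mathbf N'$, which is orthogonal to $\mathbf N$. This gives $\nu|\mathbf N'|^2=N_z'-N_z'^2\le1/4$, and Eq. (9) follows.

### C. Existence

We first linearize Eq. (2) about a coherent state. Let $\mathbf v\perp\mathbf n$ be the perturbation, $P$ the projection onto the tangent plane, and $J\mathbf v=\mathbf n\times\mathbf v$. Since $P(\mathbf e_z\times\mathbf v)=n_zJ\mathbf v$,

$$(\alpha+J)\partial_t\mathbf v=-(H+\Gamma n_zJ)\mathbf v,\qquad H\mathbf v=P(\mathcal L\mathbf v+v_z\mathbf e_z). \tag{15}$$

By Eq. (12),

$$(\mathbf v,H\mathbf v)\ge\nu_0\|\mathbf v\|^2+\|v_z\|^2. \tag{16}$$

The operator $n_zJ$ is antisymmetric, so $H+\Gamma n_zJ$ has no kernel. In the stereographic coordinate $\Psi/(1+n_z)$ it is $-\Delta$ plus lower-order terms, and hence has Fredholm index zero. It is therefore invertible from $W^{2,4}$, with the boundary conditions, onto $L^4$.

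Now consider the profiles $a_s=a_0+s(a-a_0)$ for $0\le s\le1$. All have infimum $a_0$. Let $S$ be the set of $s$ for which a coherent state exists. The P-mode shows that $0\in S$. The implicit function theorem and the continuity of $\lambda$ show that $S$ is open in $[0,1]$.

To show that $S$ is closed, we bound the states uniformly in $s$. Below, $C$ denotes constants independent of $s$ and of the radius $\rho$. The definition of $V$ gives $\big|V+|\nabla\mathbf n|^2\big|\le C$. Positivity of $\mathcal L$ then implies, for every test function $f$,

$$\int|\nabla\mathbf n|^2f^2\le\int|\nabla f|^2+C\int f^2. \tag{17}$$

The choice $f=1$ bounds $\|\nabla\mathbf n\|$. Next take $f=1$ on a disk $B_\rho$ of small radius $\rho$, $f=0$ outside the concentric disk of radius $\sqrt\rho$, and $f$ linear in the logarithm of the distance in between. For any center,

$$\int_{B_\rho\cap\Omega}|\nabla\mathbf n|^2\le e(\rho)=\frac{4\pi}{|\ln\rho|}+C\rho.$$

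The two-dimensional Ladyzhenskaya inequality, summed over a covering by such disks as in Ref. [17], gives

$$\int|\nabla\mathbf n|^4\le C\,e(\rho)\big(\|\nabla^2\mathbf n\|^2+\rho^{-2}\|\nabla\mathbf n\|^2\big).$$

The stationary equation gives $|\Delta\mathbf n|\le|\nabla\mathbf n|^2+C$, so $\|\nabla^2\mathbf n\|^2\le C\int|\nabla\mathbf n|^4+C$. For a sufficiently small fixed $\rho$, these two inequalities bound $\mathbf n$ in $W^{2,2}$. It follows that $\nabla\mathbf n$ is bounded in $L^8$, $\Delta\mathbf n$ in $L^4$, and $\mathbf n$ in $W^{2,4}$.

If $s_j\in S$ and $s_j\to s$, a subsequence of the states therefore converges in $C^1$ to a locked state. The potentials $V$ converge uniformly, so the limit has $\lambda\ge\nu_0$ by Eq. (12). Hence $S$ is closed, and $S=[0,1]$.

### D. Amplitude and phase

Where $r>0$, multiply the first equation in (3) by $e^{-i\varphi}$ and take the real part:

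$$\mathcal Lr=b\cos\varphi-r|\nabla\varphi|^2\le b.$$

Suppose that $\theta$ attains a maximum $\theta_m>\Theta$ at a point $\mathbf x_m$. Since $n_z>0$, we have $\theta_m<\pi/2$. The function

$$u=n_z\sin\theta_m-r\cos\theta_m=\sin(\theta_m-\theta)$$

is nonnegative and vanishes at $\mathbf x_m$. Near that point,

$$(-\Delta+V)u\ge(a_0-n_z)\sin\theta_m-b\cos\theta_m. \tag{18}$$

By Eq. (5), the right side is positive at $\mathbf x_m$, where $Vu=0$. Thus $u$ is strictly superharmonic near its zero minimum. At an interior point this contradicts the strong maximum principle. At a boundary point it contradicts Hopf's lemma and the Neumann condition. Hence $\theta\le\Theta$.

Now let $b>\Gamma\sin\Theta$. We apply the positivity of $\mathcal L^{-1}$ three times. First, $\mathcal Ln_x=b+\Gamma n_y>0$ gives $n_x>0$. Second, $\mathcal Ln_y=-\Gamma n_x<0$ gives $n_y<0$. Third,

$$\mathcal L\operatorname{Im}(e^{i\beta}\Psi)=b\sin\beta-\Gamma\operatorname{Re}(e^{i\beta}\Psi)\ge\Gamma(\sin\Theta-r)\ge0$$

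gives $\sin(\varphi+\beta)\ge0$. These three inequalities prove Eq. (7) and complete Result 1.

### E. Stability

Because the damping torque is nonconservative, positivity of $H$ does not by itself establish stability. Consider a complex eigenmode $\mathbf ve^{\sigma t}$ of Eq. (15) with $\|\mathbf v\|=1$. Define real numbers $E$, $p$ and $q$ by

$$E=(\mathbf v,H\mathbf v),\qquad ip=(\mathbf v,J\mathbf v),\qquad iq=(\mathbf v,n_zJ\mathbf v).$$

Then $|p|\le1$ and $\sigma(\alpha+ip)=-(E+i\alpha\omega q)$, so

$$-\operatorname{Re}\sigma=\alpha\,\frac{E+\omega pq}{\alpha^2+p^2}. \tag{19}$$

In a nonuniform state, $pq$ need not be positive. To control it, resolve $\mathbf v$ into its polar and azimuthal components. At each point with $\theta>0$,

$$|\mathbf v^*\cdot J\mathbf v|\le2|v_\theta||v_\varphi|,\qquad |v_z|=|v_\theta|\sin\theta,\qquad 1-n_z=\tan(\theta/2)\sin\theta.$$

Hence $(1-n_z)|\mathbf v^*\cdot J\mathbf v|\le2\tau|v_z||\mathbf v|$, which also holds trivially where $\theta=0$. Integration gives $|p-q|\le2\tau\|v_z\|$. Using Eq. (16) and completing the square,

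$$E+\omega pq\ge\nu_0+\|v_z\|^2+\omega p^2-2\omega\tau|p|\,\|v_z\|\ge\nu_0+\omega(1-\omega\tau^2)p^2. \tag{20}$$

Insert this in Eq. (19). The resulting bound is a ratio of linear functions of $p^2$, so its minimum on $[0,1]$ is at an endpoint. This proves Eq. (8).

In the stereographic coordinate, Eq. (2) is a semilinear parabolic equation. Its principal part is $(\alpha+i)^{-1}\Delta$, which generates an analytic semigroup on $L^4$. Its nonlinearity is smooth in the unknown and its gradient. For such equations, an equilibrium whose linearization has spectrum in $\operatorname{Re}\sigma<-\sigma_1<0$ attracts nearby solutions at the rate $\sigma_1$ (Ref. [18], Theorem 5.1.1). Here the resolvent is compact, so the spectrum consists of the eigenvalues just estimated. Perturbations that are small in $W^{2,4}$ therefore decay in $C^1$ at any rate $\sigma_1<\sigma_0$. This proves Result 2.

### F. Absence of the state below threshold

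Assume the hypotheses of Result 4, and suppose that a coherent state exists. The constant vector $\mathbf c=(0,-b/\Gamma,a_1)$ has $|\mathbf c|<1$. Put

$$\mathbf w=\mathbf n-\mathbf c,\qquad g=1-\mathbf c\cdot\mathbf n,$$

so that $1-|\mathbf c|\le g\le2$. Since $\Gamma\mathbf e_z\times\mathbf c=b\mathbf e_x$, the stationary equation reads

$$\mathcal L\mathbf n+(n_z-a)\mathbf e_z+\Gamma\mathbf e_z\times\mathbf w=0.$$

Multiply it by $\mathbf w$ and use $\mathbf w\cdot\mathcal L\mathbf n=|\nabla\mathbf n|^2+\mathcal Lg$. The result is

$$\mathcal Lg=-|\nabla\mathbf n|^2-w_z^2+(a-a_1)w_z.$$

Let $\zeta$ be the lowest Dirichlet eigenfunction of the disk, extended by zero. We normalize it by $\|\zeta\|=1$, so that $k=\|\nabla\zeta\|\approx2.405/R$. Coherence implies

$$0\le(\zeta g,\mathcal L\zeta g)=\int\zeta^2g\,\mathcal Lg+\int g^2|\nabla\zeta|^2,$$

and therefore

$$\int\zeta^2\big(|\nabla\mathbf n|^2+w_z^2\big)\le\varepsilon^2,\qquad \varepsilon^2=\frac{4(k^2+\delta)}{1-|\mathbf c|}. \tag{21}$$

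In particular, $X=\int\zeta^2r^2$ satisfies $X\ge1-a_1^2-2\varepsilon$.

Multiplying the first equation in (3) by $\Psi^*$ and taking the imaginary part gives the magnon balance

$$\Gamma r^2=-bn_y+\nabla\cdot\mathbf j,\qquad \mathbf j=\operatorname{Im}(\Psi^*\nabla\Psi).$$

Integrate it against $\zeta^2$. Since $|\mathbf j|\le|\nabla\mathbf n|$, Eq. (21) gives

$$\sqrt X\,\big(\Gamma\sqrt X-b\big)\le2k\varepsilon.$$

As $R\to\infty$ and $\delta\to0$, the right side tends to zero. The left side stays above a positive constant, because $\Gamma\sqrt{1-a_1^2}>b$. This contradiction proves Result 4. Physically, the spin current of a coherent state cannot make up a local shortage of pumping over an arbitrarily large area.

### G. The dipolar field

The operator $K$ has a positive kernel and satisfies $K1\le1$. As a quadratic form, $0\le K\le1$. The stationary equations are now

$$(\mathcal L+i\Gamma)\Psi=b,\qquad \mathcal L_zn_z=a,\qquad \mathcal L_z=-\Delta+V+K.$$

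The kernel enters $\mathcal L$ with a minus sign, so the positivity properties of $\eta$ and $\mathcal L^{-1}$ are retained. Call a coherent state *admissible* if $\theta\le\Theta$. We need three estimates.

*The gap.* The first identity in Eq. (11) is unchanged. For an admissible state $|\langle\Psi\rangle|\le\sin\Theta$, so

$$\lambda\ge\lambda_1=(b^2/\sin^2\Theta-\Gamma^2)^{1/2}>0.$$

*The angle.* No locked state has a maximal angle $\theta_m$ with $\Theta<\theta_m<\arctan(1/\sqrt2)$. Indeed, $\operatorname{Re}(e^{-i\varphi}K\Psi)\le Kr$, so Eq. (18) becomes

$$(-\Delta+V)u\ge a_0\sin\theta_m-b\cos\theta_m+\tfrac12r\cos\theta_m-K\big[\sin\theta_m\cos\theta+\tfrac12\cos\theta_m\sin\theta\big].$$

The expression in brackets increases with $\theta$ on $[0,\theta_m]$, because $\tan^2\theta_m<1/2$. Both it and its image under $K$ are therefore at most $\frac32\sin\theta_m\cos\theta_m$. At $\mathbf x_m$ the right side is thus at least $(a_0-\cos\theta_m)\sin\theta_m-b\cos\theta_m>0$. This gives the same contradiction as in Sec. III D.

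*The longitudinal operator.* An admissible state has $\mathcal L_z\ge\chi$. To see this, write a test function as $f=n_zg$. Since $(-\Delta+V)n_z=a-Kn_z\ge a_0-1$, integration by parts gives

$$(f,\mathcal L_zf)\ge\cos^2\Theta\,\|\nabla g\|^2+\|K^{1/2}f\|^2-\frac{[1-a_0]_+}{\cos\Theta}\|f\|^2.$$

Now split $f=g\cos\Theta+(n_z-\cos\Theta)g$. The triangle inequality and the definition of $\kappa$ give

$$\big(\cos^2\Theta\,\|\nabla g\|^2+\|K^{1/2}f\|^2\big)^{1/2}\ge\big[\sqrt\kappa\cos\Theta-(1-\cos\Theta)\big]_+\|g\|.$$

Since $\|g\|\ge\|f\|$, the claim follows.

We can now prove Result 5. For two admissible states, Eq. (13) becomes

$$(\mathbf w_\perp,(\mathcal L+\tilde{\mathcal L})\mathbf w_\perp)+(w_z,(\mathcal L_z+\tilde{\mathcal L}_z)w_z)=0,$$

which proves uniqueness. Tangent vectors satisfy $|\mathbf v_\perp|\ge|\mathbf v|\cos\Theta$, so Eq. (16) is replaced by

$$(\mathbf v,H\mathbf v)=(\mathbf v_\perp,\mathcal L\mathbf v_\perp)+(v_z,\mathcal L_zv_z)\ge\lambda_1\cos^2\Theta\,\|\mathbf v\|^2+\chi\|v_z\|^2. \tag{22}$$

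For existence, use the family $K_s=(1-s)+sK$. Every $K_s$ has the positivity and boundedness properties used above. The lowest eigenvalue of $-\Delta+K_s$ is at least $1-s+s\kappa\ge\kappa$, since $\kappa\le1$. All three estimates therefore hold along the family.

At $s=0$, Result 1 supplies an admissible state: Eq. (6) follows from $b>\Gamma\sin\Theta$ and $\cos\Theta<a_0$. Equation (22) permits local continuation in $s$, and the angle estimate keeps the continued states admissible. Equation (17) still holds, so the compactness argument of Sec. III C applies. Limits are admissible because $\lambda\ge\lambda_1$. The continuation thus reaches $s=1$.

The proof of Eq. (7) is unchanged. Using Eq. (22) in Eq. (20) gives the stated decay rate.

## IV. CONCLUSIONS

We have proved that the driven, damped LLGE (1) has a unique coherent state in an arbitrary nonuniform field whenever $b^2>\alpha^2\omega^2(1-a_0^2)$. This threshold is sharp for large samples. The phase uniformity, its deterioration with damping and the weak dependence of the amplitude on the pump were found numerically in Ref. [5]. Here they follow from Eqs. (4), (7) and (9). For $\omega\tau^2\le1$ the state is exponentially stable. At YIG parameters the guaranteed decay rate is close to $\alpha\omega$, whatever the size of the film.

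The results have three limitations. They are exact for a circularly polarized pump, and they omit the counter-rotating part of a linear pump and the nonsecular dipolar terms. Stability is local, so they do not determine which state is reached from a given initial condition. Finally, the pump acts on the whole film, so they do not settle the interpretation of coherence observed far from a local antenna [4].

The threshold can be tested directly. In a sufficiently long film, changing the field profile while keeping $B_{\min}$ fixed should leave unchanged the smallest pump that sustains the coherent state.
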